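\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\gdm}{\hfill\vrule height5pt width5pt \vspace{.1in}}

\title{Pathwise Uniqueness for Stochastic Heat Equations with H\"older Continuous Coefficients: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorem of Mytnik and Perkins that the heat equation with multiplicative space-time white noise has pathwise unique solutions when the noise coefficient has H\"older index $\gamma>3/4$. Subtracting an explicit damped stochastic convolution from the difference of two solutions leaves a process which feels no noise near its zero set, so the local time term of the Yamada--Watanabe argument vanishes identically.

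\bigskip
{\footnotesize\noindent \\
AMS 2020 {\it subject classifications}. Primary 60H15. Secondary 60G60, 60H40.}

\section{Introduction}

Given Borel functions $\sigma,b:\Rp\times\R^2\to\R$ and a space-time white noise $\dot W$ on $\Rp\times\R$, we study the equation
\begin{equation}\label{spde}
\frac{\partial}{\partial t}X(t,x)=\frac12\Delta X(t,x)+\sigma(t,x,X(t,x))\dot W(t,x)+b(t,x,X(t,x)).
\end{equation}
Pathwise uniqueness is classical for coefficients which are Lipschitz in $X$ (see \cite{Wal,Shi}), but the noise coefficients produced by branching particle systems are typically only H\"older continuous. For one-dimensional stochastic differential equations Yamada and Watanabe \cite{YW} showed that index $1/2$ suffices. Mytnik and Perkins \cite{MP} proved that for \eqref{spde} any index above $3/4$ will do. Uniqueness can fail below $3/4$ \cite{MMP}. The index $3/4$ itself was recently settled by Li, Xiong and Yang \cite{LXY}, whose method also gives a much shorter proof of the result of \cite{MP}. Our purpose is to prove that result more simply than either paper does.

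The hypotheses are those of \cite{MP}. There are constants $C,B,R_1,R_2>0$ and $\gamma>3/4$, and a constant $R_0(K)$ for each $K>0$, such that for all $x,X,X'\in\R$,
\begin{align}
\label{growth}&|\sigma(t,x,X)|+|b(t,x,X)|\le C(1+|X|),\quad t\ge0,\\
\label{holder}&|\sigma(t,x,X)-\sigma(t,x,X')|\\
\nonumber&\qquad\le R_0(K)e^{R_1|x|}(1+|X|+|X'|)^{R_2}|X-X'|^\gamma,\quad 0\le t\le K,\\
\label{lip}&|b(t,x,X)-b(t,x,X')|\le B|X-X'|,\quad t\ge0.
\end{align}

We work on a space $(\Omega,\cF,\cF_t,P)$ which satisfies the usual hypotheses and on which $W$ is an $\cF_t$-white noise. Write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, $P_tf=p_t*f$ and $\la f,g\ra=\int fg\,dx$. The space $C_{tem}$ consists of the continuous $f:\R\to\R$ for which $\sup_xe^{-\lambda|x|}|f(x)|$ is finite for every $\lambda>0$, and these norms define its topology. By a solution of \eqref{spde} in $C(\Rp,C_{tem})$ starting at $X_0\in C_{tem}$ we mean an adapted process with paths a.s. in that space such that, for each $(t,x)$, a.s.,
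\begin{align}\label{mild}
X(t,x)=P_tX_0(x)&+\int_0^t\!\int p_{t-s}(x-y)\sigma(s,y,X(s,y))\,W(ds,dy)\\
\nonumber&+\int_0^t\!\int p_{t-s}(x-y)b(s,y,X(s,y))\,dy\,ds.
\end{align}
The following is Theorem~1.2 of \cite{MP}.

\begin{theorem}\label{main}
Assume \eqref{growth}, \eqref{holder} and \eqref{lip}. Two solutions of \eqref{spde} in $C(\Rp,C_{tem})$ with the same noise and the same initial condition $X_0\in C_{tem}$ are a.s. identical.
\end{theorem}

\begin{remark}
The proof makes no use of the growth rate of the H\"older constant. It needs \eqref{holder} only in the following form: for each $K$ there is a $c(K)$ such that
\begin{equation}\label{local}
|\sigma(t,x,X)-\sigma(t,x,X')|\le c(K)|X-X'|^\gamma\quad\hbox{if }t,|x|,|X|,|X'|\le K.
\end{equation}
\end{remark}

Changing one step of the proof recovers the endpoint uniqueness theorem of \cite{LXY}, again with no growth condition on the H\"older constant.

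\begin{theorem}\label{critical}
Theorem~\ref{main} remains true if \eqref{holder} is replaced by \eqref{local} with $\gamma=3/4$.
\end{theorem}

To explain what is gained, we recall the two earlier proofs. Let $u$ be the difference of two solutions and $D$ the difference of their noise coefficients, so that locally $|D|\le c|u|^\gamma$. Following \cite{MPS}, Mytnik and Perkins apply It\^o's formula to a smooth approximation of $|u|$. The difficulty is to show that the second order term, the analogue of the local time at zero, tends to $0$. They do so by a long induction, which shows roughly that $u$ has almost two spatial derivatives where both $u$ and its slope are small.

Li, Xiong and Yang cut time into intervals of length $h$. On each one they solve a linear stochastic heat equation whose random noise multiplier is $D/u$ truncated at a level of order $h^{-1/4}$. They prove that this equation preserves positivity, first for smoothed noise and then in the white noise limit, and deduce an $L^1$ bound which does not depend on the multiplier. Finally they compare $u$ with the linear solution on each interval and sum the errors.

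Our proof of Theorem~\ref{main} uses no regularity of $u$ beyond continuity. It also requires no existence theorem for an auxiliary equation, no positivity or comparison theorem, no approximation of the noise and no partition of time. Here is an informal account, with $b\equiv0$. Set
\[
w(t,x)=\int_0^t\!\int e^{-(t-s)/\ve}p_{t-s}(x-y)\,D(s,y)1(|u(s,y)|\le\ve)\,W(ds,dy).
\]
The variance of $w(t,x)$ is at most $c\ve^{2\gamma}\int_0^\infty e^{-2s/\ve}s^{-1/2}ds$. So $w$ is at most of order $\ve^{\gamma+1/4}$, which is $o(\ve)$ exactly when $\gamma>3/4$. The process $v=u-w$ satisfies
\[
\frac{\partial v}{\partial t}=\frac12\Delta v+\frac w\ve+D\,1(|u|>\ve)\dot W.
\]
As long as $|w|\le\ve/2$, the noise in this equation is switched off wherever $|v|\le\ve/2$. There is then no local time term for $v$ at all. The only price is the drift $w/\ve$, and this tends to zero.

Several ingredients come from earlier work. The scheme of mollifying in space, applying It\^o's formula to a smoothed absolute value and deriving a subsolution inequality is that of \cite{MPS,MP}, after \cite{YW}. Its deterministic core is Kato's inequality \cite{Kat}. The process $w$ is a relative of the term $u_{2,\ve}$ of \cite{MP}, which collects the noise of the last $\ve$ units of time. Treating the non-Lipschitz part of $D$ as a small additive error is the basis of \cite{LXY}, where the same power $\gamma-3/4$ appears. Strong damping was used for H\"older coefficients in the generalized couplings of Kulik and Scheutzow \cite{KS}. Han \cite{Han} applied that method to the heat equation with $\gamma>3/4$, using a maximal inequality of the type in Lemma~\ref{damped} below. In those two papers the added drift is removed by Girsanov's theorem, which requires non-degenerate noise and gives uniqueness in law. What we believe to be new is the subtraction of $w$ in order to clear the noise from a neighbourhood of the zero set.

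Section~\ref{secmain} derives Theorem~\ref{main} from a bound on $w$ and a form of Kato's inequality, which are proved in Sections~\ref{seckernel} and \ref{seckato}. Section~\ref{seccrit} proves Theorem~\ref{critical} and is not needed for Theorem~\ref{main}.

\medskip
\noindent{\bf Convention on Constants.} The letter $c$ denotes a finite non-random constant which may differ at each occurrence. It never depends on $\ve$.

\section{Proof of Theorem~\ref{main}}\label{secmain}

\noindent{\bf Notation.} Given $L>0$ and a bounded stopping time $U$, let $Q_U=[0,U]\times[-L,L]$. Let $v$ be a continuous adapted random field, write $v_t=v(t,\cdot)$, and let $F,G$ be predictable fields. We say that $v$ {\it has drift $F$ and noise coefficient $G$ on} $Q_U$ if $v_0=0$ and for every $\Phi\in C_c^\infty(-L,L)$, a.s. for all $t\le U$,
\begin{equation}\label{weak}
\la v_t,\Phi\ra=\int_0^t\bigl(\la v_s,\half\Phi''\ra+\la F_s,\Phi\ra\bigr)ds+\int_0^t\!\int G(s,y)\Phi(y)\,W(ds,dy).
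\end{equation}
For $\ve\in(0,1]$ let $g_\ve(t,x)=e^{-t/\ve}p_t(x)$ if $t>0$, and $g_\ve(t,x)=0$ if $t\le0$. Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and $0$ off $[-2,2]$.

\begin{lemma}\label{damped}
Let $K,L,h>0$, and let $H$ be a predictable field with $|H|\le h1_{Q_K}$. Then
\begin{equation}\label{wdef}
w(t,x)=\int_0^t\!\int g_\ve(t-s,x-y)H(s,y)\,W(ds,dy)
\end{equation}
has a continuous version, with drift $-w/\ve$ and noise coefficient $H$ on $Q_K$. For every $\theta\in(0,1/4)$,
\begin{equation}\label{wsup}
E\Bigl(\sup_{Q_K}|w|\Bigr)\le c(\theta,K,L)\,h\,\ve^{1/4-\theta}.
\end{equation}
\end{lemma}

\begin{proposition}\label{kato}
Let $v$ have drift $F$ and noise coefficient $G$ on $Q_U$. Suppose that
\begin{itemize}
\item[$(H_1)$] $G1_{Q_U}$ is bounded by a constant, and $E\bigl(\sup_{Q_U}|v|+\iint_{Q_U}|F|\bigr)<\infty$;
\item[$(H_2)$] for some constant $a>0$, $G=0$ at all points of $Q_U$ where $|v|\le a$.
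\end{itemize}
Then for every non-negative $\Psi\in C_c^\infty(-L,L)$,
\begin{equation}\label{katoineq}
E\la|v_U|,\Psi\ra\le E\int_0^U\bigl(\la|v_s|,\half\Psi''\ra+\la|F_s|,\Psi\ra\bigr)ds.
\end{equation}
\end{proposition}

\paragraph{Proof of Theorem~\ref{main}.} Let $X^1,X^2$ be the two solutions. Put $u=X^1-X^2$ and
\begin{align*}
D(s,y)&=\sigma(s,y,X^1(s,y))-\sigma(s,y,X^2(s,y)),\\
A(s,y)&=b(s,y,X^1(s,y))-b(s,y,X^2(s,y)).
\end{align*}
Fix $K>2\sup_ye^{-|y|}|X_0(y)|$ and let
\[
T=T_K=\inf\Bigl\{s:\sup_ye^{-|y|}\bigl(|X^1(s,y)|+|X^2(s,y)|\bigr)\ge K\Bigr\}\wedge K.
\]
As the paths lie in $C(\Rp,C_{tem})$, we have $|u(s,y)|\le Ke^{|y|}$ for $s\le T$, and $T_K\uparrow\infty$ a.s. as $K\uparrow\infty$. We claim that for all $t\ge0$ and all non-negative $\Psi\in C_c^\infty(\R)$,
\begin{equation}\label{subsol}
E\la|u_{t\wedge T}|,\Psi\ra\le E\int_0^{t\wedge T}\la|u_s|,\half\Psi''+B\Psi\ra\,ds.
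\end{equation}

Fix $t$ and $\Psi$, and choose $L$ so that $\Psi$ is supported in $(-L,L)$. Under \eqref{growth}, the mild equation \eqref{mild} for a process with paths in $C(\Rp,C_{tem})$ is equivalent to \eqref{spde} tested against $C_c^\infty$ functions (Theorem~2.1 of \cite{Shi}). Thus $u$ has drift $A$ and noise coefficient $D$ on $Q_T$. Since $|X^1|+|X^2|\le Ke^L$ there, \eqref{lip} and \eqref{local} give
\begin{equation}\label{bounds}
|u|\le c,\qquad|A|\le B|u|,\qquad|D|\le c|u|^\gamma\qquad\hbox{on }Q_T.
\end{equation}

Define $w$ by \eqref{wdef} with
\[
H=D\,1(|u|\le\ve)\,1_{Q_T}.
\]
Then $|H|\le c\ve^\gamma$. Lemma~\ref{damped}, with $0<\theta<(\gamma-\frac34)\wedge\frac14$, shows that
\begin{equation}\label{small}
r_\ve:=\ve^{-1}E\Bigl(\sup_{Q_K}|w|\Bigr)\le c\,\ve^{\gamma-3/4-\theta}\to0\quad\hbox{as }\ve\downarrow0.
\end{equation}
Let
\[
U=\inf\Bigl\{s:\sup_{|y|\le L}|w(s,y)|\ge\ve/2\Bigr\}\wedge t\wedge T.
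\]
On $Q_U$ the field $v=u-w$ has drift $F=A+w/\ve$ and noise coefficient $G=D1(|u|>\ve)$, and $v,F,G$ are all bounded. At a point of $Q_U$ where $|v|\le\ve/2$ we have $|u|\le|v|+|w|\le\ve$, and hence $G=0$. So Proposition~\ref{kato} applies with $a=\ve/2$. Using $\bigl||v|-|u|\bigr|\le|w|\le|w|/\ve$ and $|F|\le B|u|+|w|/\ve$ in \eqref{katoineq}, we get
\[
E\la|u_U|,\Psi\ra\le E\int_0^U\la|u_s|,\half\Psi''+B\Psi\ra\,ds+c\,r_\ve.
\]
By Markov's inequality $P(U\ne t\wedge T)\le2r_\ve$. As $u$ is bounded on $Q_T$, replacing $U$ by $t\wedge T$ changes each side by at most $c\,r_\ve$. Now \eqref{subsol} follows from \eqref{small}.

To conclude, let $\rho(x)=1/\cosh(2x)$, so that $\rho''\le4\rho$. Apply \eqref{subsol} to $\Psi_n(x)=\rho(x)\chi(x/n)$, noting that $T$ does not depend on the test function. We have $\Psi_n\to\rho$ and $\Psi_n''\to\rho''$ pointwise, and $|\Psi_n|+|\Psi_n''|\le ce^{-2|x|}$ uniformly in $n$. Since $|u(s,x)|\le Ke^{|x|}$ for $s\le T$, dominated convergence shows that the bounded function $f(t)=E\la|u_{t\wedge T}|,\rho\ra$ satisfies
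\[
f(t)\le(2+B)\int_0^tf(s)\,ds.
\]
Hence $f\equiv0$ by Gronwall's lemma. By continuity, a.s. $u$ vanishes on $[0,T_K]\times\R$. Let $K\to\infty$. \gdm

\section{Bounds for the Damped Heat Kernel}\label{seckernel}

We use Kolmogorov's criterion in the following form (Corollary~1.2 of \cite{Wal}). Suppose a field $Y$ on a compact rectangle $R\subset\R^2$ satisfies $\|Y(q)-Y(q')\|_{L^p(P)}\le M|q-q'|^\theta$, where $0<\theta\le1$ and $p\theta>2$. Then $Y$ has a continuous version, and $E(\sup_{q,q'}|Y(q)-Y(q')|)\le c(p,\theta,R)M$.

\paragraph{Proof of Lemma~\ref{damped}.} The space-time Fourier transform of $g_\ve$ is $(\ve^{-1}+\xi^2/2+i\tau)^{-1}$. For real $\alpha,\beta$ we have $|e^{i(\alpha+\beta)}-1|^2\le8(|\alpha|^{2\theta}+|\beta|^{4\theta})$. Plancherel's theorem therefore gives
\begin{align*}
\iint_{\R^2}|g_\ve(s+r,y+z)-g_\ve(s,y)|^2\,ds\,dy
&\le c\iint_{\R^2}\frac{|\tau r|^{2\theta}+|\xi z|^{4\theta}}{(\ve^{-1}+\xi^2/2)^2+\tau^2}\,d\tau\,d\xi\\
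&\le c\,\ve^{1/2-2\theta}\bigl(|r|^{2\theta}+|z|^{4\theta}\bigr).
\end{align*}
For the last line substitute $(\tau/\ve,\xi/\sqrt\ve)$ for $(\tau,\xi)$ and note that, because $\theta<1/4$,
\[
\iint_{\R^2}\frac{|\tau|^{2\theta}+|\xi|^{4\theta}}{(1+\xi^2/2)^2+\tau^2}\,d\tau\,d\xi\le c\int(1+\xi^2)^{2\theta-1}d\xi<\infty.
\]
Since $|H|\le h$, the Burkholder--Davis--Gundy inequality now shows that for $p\ge2$ and all $(t,x),(t',x')\in\Rp\times\R$,
\[
\|w(t,x)-w(t',x')\|_{L^p(P)}\le c(p,\theta)\,h\,\ve^{1/4-\theta}\bigl(|t-t'|^\theta+|x-x'|^{2\theta}\bigr).
\]
Take $p>2/\theta$. As $w_0=0$, Kolmogorov's criterion gives both the continuous version and \eqref{wsup}.

It remains to check \eqref{weak}. Let $S_t=e^{-t/\ve}P_t$. For $\Phi\in C_c^\infty(\R)$, the stochastic Fubini theorem (Theorem~2.6 of \cite{Wal}) gives
\[
\la w_t,\Phi\ra=\int_0^t\!\int S_{t-s}\Phi(y)H(s,y)\,W(ds,dy).
\]
Insert $S_{t-s}\Phi=\Phi+\int_s^tS_{r-s}(\half\Phi''-\Phi/\ve)\,dr$ and interchange the integrals once more to obtain
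\[
\la w_t,\Phi\ra=\int_0^t\!\int H(s,y)\Phi(y)\,W(ds,dy)+\int_0^t\la w_r,\half\Phi''-\Phi/\ve\ra\,dr.
\]
The square integrability needed for both interchanges holds because $|H|\le h1_{Q_K}$. Both sides are continuous in $t$, so the identity holds a.s. for all $t$. \gdm

\section{Proof of Proposition~\ref{kato}}\label{seckato}

Let $\Gamma$ be the support of $\Psi$. Take $\delta\in(0,a/2)$ smaller than the distance from $\Gamma$ to $\{-L,L\}$, and let $J_\delta$ be a smooth even probability density supported in $[-\delta,\delta]$. We use it to smooth both the absolute value and $v$:
\[
\phi(z)=\int(|z-r|-|r|)J_\delta(r)\,dr,\qquad V(s,x)=\int v(s,y)J_\delta(x-y)\,dy.
\]
Then $\phi(0)=0$, $|\phi'|\le1$, $\phi''=2J_\delta\ge0$ and $|z|-\delta\le\phi(z)\le|z|$. Define
\[
m_\delta(s)=\sup\{|v(s,y)-v(s,y')|:\ y,y'\in[-L,L],\ |y-y'|\le2\delta\}.
\]
This is a continuous adapted process starting at $0$, so $U_\delta=\inf\{s:m_\delta(s)\ge a/2\}\wedge U$ is a stopping time.

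Fix $x\in\Gamma$. By \eqref{weak} with $\Phi=J_\delta(x-\cdot)$, up to time $U$ the process $V(\cdot,x)$ is a continuous semimartingale with
\[
dV(s,x)=\bigl(\half\Delta V(s,x)+J_\delta*F_s(x)\bigr)ds+\int J_\delta(x-y)G(s,y)\,W(ds,dy).
\]
The second order term in It\^o's formula for $\phi(V(\cdot,x))$ has density
\begin{equation}\label{loctime}
\half\phi''(V(s,x))\int J_\delta(x-y)^2G(s,y)^2\,dy.
\end{equation}
This is zero for $s\le U_\delta$. Indeed, if $\phi''(V(s,x))\ne0$, then $|V(s,x)|\le\delta<a/2$. Now $V(s,x)$ is an average of $v_s$ over $[x-\delta,x+\delta]$, so every $y$ in that interval satisfies
\[
|v(s,y)|\le|V(s,x)|+m_\delta(s)\le a.
\]
By $(H_2)$, $G(s,y)=0$ for all such $y$, and \eqref{loctime} vanishes.

The stochastic integral in It\^o's formula has mean zero, because $\phi'$, $G1_{Q_U}$ and $U$ are bounded. Convexity gives $\phi'(V)\Delta V\le\Delta(\phi(V))$. Therefore
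\[
E\,\phi(V(U_\delta,x))\le E\int_0^{U_\delta}\bigl(\half\Delta(\phi(V))(s,x)+J_\delta*|F_s|(x)\bigr)ds.
\]
Integrate against $\Psi(x)\,dx$, use $(H_1)$ to apply Fubini's theorem, and integrate by parts twice:
\begin{equation}\label{prelimit}
E\la\phi(V_{U_\delta}),\Psi\ra\le E\int_0^{U_\delta}\bigl(\la\phi(V_s),\half\Psi''\ra+\la|F_s|,J_\delta*\Psi\ra\bigr)ds.
\end{equation}

Let $\delta\downarrow0$. Each path of $v$ is uniformly continuous on $Q_U$. Hence a.s. $U_\delta=U$ for all small $\delta$, and $\phi(V)\to|v|$ uniformly on $[0,U]\times\Gamma$. On that set $|\phi(V)|\le\sup_{Q_U}|v|$. The functions $J_\delta*\Psi$ are supported in $[-L,L]$ and converge uniformly to $\Psi$. By $(H_1)$ and dominated convergence, \eqref{prelimit} becomes \eqref{katoineq}. \gdm

The proof of Theorem~\ref{main} is now complete.

\section{Incorporating the Critical Index}\label{seccrit}

When $\gamma=3/4$, Lemma~\ref{damped} no longer keeps $|w|$ below $\ve/2$. We therefore cut off the noise according to the size of $v$ instead of $u$. This makes $(H_2)$ automatic, at the cost of defining $w$ by a contraction.

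\paragraph{Proof of Theorem~\ref{critical}.} Keep the notation of Section~\ref{secmain} up to \eqref{bounds}, which now holds with $\gamma=3/4$. Only \eqref{subsol} needs a new proof. Write $w^H$ for the field \eqref{wdef}, and for $\lambda\ge0$ let
\[
\|H\|_\lambda^2=E\int_0^\infty\!\int e^{-\lambda s}H(s,y)^2\,dy\,ds.
\]
The It\^o isometry and $\int p_s(y)^2dy=(4\pi s)^{-1/2}$ give
\begin{equation}\label{isometry}
\|w^H\|_\lambda^2=\half(\lambda+2/\ve)^{-1/2}\|H\|_\lambda^2.
\end{equation}
The predictable fields with $|H|\le|D|1_{Q_T}$, identified when they agree a.e., form a complete metric space under $\|\cdot\|_\lambda$. The map
\[
H\mapsto\chi\bigl((u-w^H)/\ve\bigr)D1_{Q_T}
\]
sends this space into itself. By \eqref{bounds} and \eqref{isometry} its Lipschitz constant is at most $c\ve^{-1}\lambda^{-1/4}$, so choosing $\lambda$ large gives a fixed point $H$. Put $w=w^H$ and $v=u-w$. After changing $H$ on a null set, which does not affect $w$, we have $H=\chi(v/\ve)D1_{Q_T}$ everywhere.

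On $Q_T$ the field $v$ has drift $A+w/\ve$ and noise coefficient $(1-\chi(v/\ve))D$, so $(H_2)$ holds with $a=\ve$. As $|H|\le c$, Lemma~\ref{damped} gives $E(\sup_{Q_K}|w|)\le c\ve^{1/8}$, and $(H_1)$ follows. Let $z=w/\ve$, and let $\mu$ be the finite measure $1_{Q_T}\,dP\,ds\,dy$. Proposition~\ref{kato} with $U=t\wedge T$ yields \eqref{subsol} with the additional term $c\ve^{1/8}+c\int|z|\,d\mu$ on the right. It therefore suffices to show that $N_\ve=\int z^2d\mu$ tends to $0$ with $\ve$.

The field $H$ vanishes off the set $Z_\ve=\{0<|u|\le\ve(2+|z|)\}$, and on that set $H^2\le c\ve^{3/2}(2+|z|)^{3/2}$ by \eqref{bounds}. So \eqref{isometry} with $\lambda=0$ and H\"older's inequality give
\begin{equation}\label{selfbound}
N_\ve\le\ve^{-3/2}\!\int H^2d\mu\le c\int_{Z_\ve}(2+|z|)^{3/2}d\mu\le c\,(1+N_\ve)^{3/4}\mu(Z_\ve)^{1/4}.
\end{equation}
The first inequality shows that $N_\ve$ is finite. Since $\mu(Z_\ve)\le2KL$, \eqref{selfbound} then shows that $N_\ve\le c$. By Chebyshev's inequality,
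\begin{align*}
\mu(Z_\ve)&\le\mu(0<|u|\le2\ve+\sqrt\ve)+\mu(|z|>\ve^{-1/2})\\
&\le\mu(0<|u|\le2\ve+\sqrt\ve)+c\ve\to0\quad\hbox{as }\ve\downarrow0.
\end{align*}
Using this in \eqref{selfbound} gives $N_\ve\to0$. \gdm

\end{document}
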